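\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\braket}[2]{\langle#1, #2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{The optimal exponent relating approximation rank\\ and the $\gamma_2$ norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The approximation rank $\rk_\alpha(A)$ of an $m$-by-$n$ sign matrix is a standard source of lower
bounds in communication complexity, and $\gamma_2^\alpha(A)$ is its semidefinite relaxation.
Lee and Shraibman showed that, for fixed $\alpha>1$ and up to constants, $\rk_\alpha(A)$ lies
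between $\gamma_2^\alpha(A)^2$ and $\gamma_2^\alpha(A)^6\ln^3(mn)$. The sixth power comes from an
error reduction step, and one might expect that it can be replaced by a square.

We improve the upper bound to $O(\gamma_2^\alpha(A)^6\ln(2\min\{m,n\}))$ and show that, for every
$\alpha>1$, neither exponent can be lowered. In particular, the sixth power is necessary. More
generally, for all $\alpha,\beta>1$ we determine the optimal exponent in a bound on $\rk_\beta$ in
terms of $\gamma_2^\alpha$. It is twice the least degree of a univariate polynomial that takes
approximation factor $\alpha$ to a factor strictly smaller than $\beta$.
\end{abstract}

\section{Introduction}
When a hard optimization problem is replaced by a convex relaxation, a rounding procedure bounds
how much is lost. It then remains to decide whether the loss is due to the rounding or to the
relaxation. We answer this question for approximation rank.

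A real matrix $B$ is an \emph{$\alpha$-approximation} of a sign matrix $A$ if
$1\le A[i,j]B[i,j]\le\alpha$ for all $i,j$. The least rank of such a matrix is the approximation
rank $\rk_\alpha(A)$. Its logarithm gives lower bounds on randomized \cite{Kra96} and quantum
\cite{BW01} communication complexity with error $\frac{\alpha-1}{2\alpha}$. Minimizing the
factorization norm $\gamma_2(B)$ instead gives a semidefinite program, whose value
$\gamma_2^\alpha(A)$ was used by Linial and Shraibman \cite{LS07} to bound communication with
shared entanglement. Lee and Shraibman \cite{LS09} proved that every $m$-by-$n$ sign matrix
satisfies
\begin{equation}\label{eq:LS}
\frac{\gamma_2^\alpha(A)^2}{\alpha^2}\le \rk_\alpha(A)\le
\frac{2^{16}\alpha^6}{(\alpha-1)^6}\,\gamma_2^\alpha(A)^6\ln^3(8mn).
\end{equation}
Their proof first reduces the dimension to $O(\gamma_2^\alpha(A)^2\ln(mn))$, which makes the
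approximation slightly worse. It then applies a cubic polynomial to the entries to restore the
factor $\alpha$, which cubes the rank. The first step is by now well understood
\cite{ALSV13,AK17}, but those results allow additional error. We know of no earlier improvement
of \eqref{eq:LS} with the same $\alpha$ on both sides.

We show that the cube on the logarithm can be removed, and that the cube on
$\gamma_2^\alpha(A)^2$ cannot.

\begin{theorem}\label{main}
Let $1<\alpha<\infty$. For an $m$-by-$n$ sign matrix $A$ write $\gamma=\gamma_2^\alpha(A)$.
\begin{enumerate}
\item For an absolute constant $C$ and every $A$,
\[
\rk_\alpha(A)\le \frac{C\alpha^2}{(\alpha-1)^2}
\left(\gamma^2+\frac{\gamma^6}{\alpha^4}\right)\ln(2\min\{m,n\}).
\]
\item There is a sequence of sign matrices with $\gamma\to\infty$, $\ln(mn)=\gamma^{o(1)}$, and
$\rk_\alpha(A)\ge\gamma^{6-o(1)}$.
\end{enumerate}
\end{theorem}

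The exponents on the logarithm and on $1/(\alpha-1)$ are also optimal. Indeed, the $n$-by-$n$
equality matrix has $\gamma\le3$, and for fixed small $\delta$ and large $n$ its
$(1+\delta)$-approximation rank is $\Omega(\ln n/(\delta^2\ln(1/\delta)))$ by a theorem of Alon
\cite{Alo09}. For $\alpha=3$, which corresponds to error $1/3$, a simple explicit matrix meets
the upper bound up to a factor $O(\ln^4\gamma)$; see Corollary~\ref{cor:maj}.

The exponent $6$ is one case of a general rule. For $\alpha,\beta>1$, let $d(\alpha,\beta)$ be the
least degree of a real polynomial that maps $[1,\alpha]$ into the open interval $(1,\beta)$ and
$[-\alpha,-1]$ into $(-\beta,-1)$. This is finite by the Weierstrass theorem. It equals $1$ when
$\beta>\alpha$, and we will see that $d(\alpha,\alpha)=3$.

\begin{theorem}\label{general}
Fix $1<\alpha,\beta<\infty$ and let $d=d(\alpha,\beta)$. Write $\gamma=\gamma_2^\alpha(A)$.
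\begin{enumerate}
\item Every $m$-by-$n$ sign matrix has
$\rk_\beta(A)=O_{\alpha,\beta}\bigl(\gamma^{2d}\ln(2\min\{m,n\})\bigr)$.
\item There is a sequence of sign matrices with $\gamma\to\infty$, $\ln(mn)=\gamma^{o(1)}$, and
$\rk_\beta(A)\ge\gamma^{2d-o(1)}$.
\end{enumerate}
\end{theorem}

The new upper bound sharpens both applications in \cite{LS09}. Let $Q^*_\epsilon$ denote
$\epsilon$-error quantum communication complexity with entanglement.

\begin{corollary}\label{cor:apps}
Fix $\alpha>1$ and let $\epsilon=\frac{\alpha-1}{2\alpha}$. Then $\log\rk_\alpha(A)$ can be
approximated in polynomial time within a factor $4$, up to an additive constant. Moreover,
\[
Q_\epsilon^*(A)\ge\tfrac16\log\rk_\alpha(A)-\tfrac16\log\log(2\min\{m,n\})-O_\alpha(1).
\]
\end{corollary}

With \eqref{eq:LS}, the same arguments give the factor $6$ and the term $\frac12\log\log(mn)$.

The upper bounds need only known tools: we perform the two steps of Lee and Shraibman in the
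opposite order. Our main contribution is the lower bound, which has two parts.

The first part passes from polynomial degree to rank. We compose a Boolean function with the index
function, as in Sherstov's pattern matrix method \cite{She11}, and take the tensor product with
the equality matrix. Sherstov's bound on approximation rank needs a gap between the error that low
degree polynomials achieve and the error allowed to the matrix. In our case the gap is zero or
even slightly negative. The equality matrix compensates for this. It has large rank and constant
$\gamma_2$ norm, so it forces any low rank approximation to leave a little slack in constraints
that would otherwise be tight. We detect this slack by a dimension count in the manner of
Smolensky \cite{Smo87}. Hypercontractivity makes the loss depend only on the logarithm of the slack.

The second part constructs total Boolean functions for which composing with a univariate
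polynomial is essentially the best way to reduce the error of an approximation. It uses
symmetrization \cite{MP69}, Shamir's secret sharing \cite{Sha79}, and the connection between secret
sharing and approximate degree \cite{BIVW16}. The idea of making a function total by attaching a
cheaply checked certificate comes from the cheat sheets of Aaronson, Ben-David, and Kothari
\cite{ABK16}. Additively shared polynomial identities serve as certificates in the work of Boneh et
al.\ \cite{BBCGI19}, and in Gavinsky's recent construction of total communication problems
\cite{Gav26}.

\section{Preliminaries}
For dimension reduction we use a theorem of Carl and Pajor.

\begin{lemma}[\cite{CP88}]\label{lem:CP}
There is a constant $C_0$ such that, for every linear map $u$ from $\ell_1^m$ to a Hilbert space
and every $1\le k\le m$, some subspace $F\subseteq\R^m$ of codimension less than $k$ satisfies
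\[
\|ua\|\le C_0\|u\|\sqrt{\frac{\ln(1+m/k)}{k}}\;\|a\|_1\qquad\text{for all }a\in F.
\]
\end{lemma}

We also need the hypercontractive inequality. Unless stated otherwise, expectations and norms on a
Boolean cube refer to the uniform distribution.

\begin{lemma}[\cite{Bon70}]\label{lem:bonami}
For $g:\{-1,1\}^n\to\R$ and $0<\rho\le1$, the Fourier coefficients of $g$ satisfy
$\sum_S\rho^{|S|}\hat g(S)^2\le\|g\|_{1+\rho}^2$.
\end{lemma}

\subsection{Matrix notation}
We write $J$ for the all ones matrix, $\circ$ for the entrywise product, and $\|B\|_\infty$ for the
largest absolute value of an entry. The trace and Frobenius norms are $\|B\|_{tr}$ and $\|B\|_F$.
For a polynomial $q$, the matrix $q(B)$ is obtained by applying $q$ to each entry. If $r(X)$ is the
largest Euclidean norm of a row of $X$, then
\[
\gamma_2(B)=\min_{XY^T=B}r(X)r(Y).
\]
Both rank and $\gamma_2$ are subadditive, and both are submultiplicative under $\circ$ and
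$\otimes$. We use the standard inequalities (see \cite{LS09})
\begin{equation}\label{eq:standard}
\|B\|_\infty\le\gamma_2(B)\le\|B\|_\infty\sqrt{\rk(B)},\qquad
\|B\|_{tr}^2\le\rk(B)\,\|B\|_F^2 .
\end{equation}
The equality matrix $Q_T=2I-J$ of order $T$ has $\gamma_2(Q_T)\le3$.

Put $\epsilon_\beta=\frac{\beta-1}{\beta+1}$. Rescaling by $2/(\beta+1)$ shows that $\rk_\beta(A)$
is the least rank of a matrix $B$ with $\|A-B\|_\infty\le\epsilon_\beta$.

\subsection{Polynomial approximation}
For $f:\{-1,1\}^K\to\{-1,1\}$, let $\err_{<D}(f)$ be the least error in a uniform approximation of
$f$ by a polynomial of degree less than $D$. For $D\le K$, linear programming duality gives a
function $\psi:\{-1,1\}^K\to\R$ with
\begin{equation}\label{eq:dual}
\E|\psi|=1,\qquad \E[\psi f]=\err_{<D}(f),\qquad \hat\psi(S)=0\text{ for }|S|<D.
\end{equation}

Let $I_\alpha=[-\alpha,-1]\cup[1,\alpha]$. Let $\eta_d(\alpha)$ be the least error in a uniform
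approximation of $\sgn$ on $I_\alpha$ by a polynomial of degree less than $d$. By rescaling,
\begin{equation}\label{eq:eta}
\eta_d(\alpha)\ge\epsilon_\beta\qquad\text{when }d=d(\alpha,\beta).
\end{equation}

Finally, we recall the usual approximation of AND, normalized at the all ones input.

\begin{lemma}[\cite{NS94}]\label{lem:and}
For every $\zeta>0$ there is a polynomial of degree $O_\zeta(\sqrt n)$ that equals $1$ at
$(1,\dots,1)$ and has absolute value at most $\zeta$ elsewhere on $\{0,1\}^n$.
\end{lemma}

\section{Main Result}
We begin with the upper bounds. We then show how degree lower bounds yield rank lower bounds, which
already settles the case $\alpha=\beta=3$. The two subsections after that construct the functions
needed for all other parameters.

\subsection{Error reduction before dimension reduction}

\begin{lemma}\label{lem:dim}
For every real $m$-by-$n$ matrix $B$ and $\delta>0$, there is $B'$ with
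$\|B-B'\|_\infty\le\delta$ and $\rk(B')\le C_0^2\,\delta^{-2}\gamma_2(B)^2\ln(2\min\{m,n\})$.
\end{lemma}

\begin{proof}
Assume $m\le n$ and $B\ne0$, and let $k=\lceil C_0^2\delta^{-2}\gamma_2(B)^2\ln(2m)\rceil$. If
$k>m$, take $B'=B$. Otherwise take an optimal factorization $B=XY^T$ and apply Lemma~\ref{lem:CP}
to $u=X^T$, which has norm $r(X)$. Each column $b$ of $B$ satisfies
$|\braket ab|\le\delta\|a\|_1$ for all $a\in F$. By the Hahn--Banach theorem, $b$ is within
$\ell_\infty$ distance $\delta$ of $F^\perp$, a space of dimension at most $k-1$.
\end{proof}

\begin{proposition}\label{prop:upper}
The first parts of Theorems~\ref{main} and~\ref{general} hold, and $d(\alpha,\alpha)=3$.
\end{proposition}

\begin{proof}
Let $B$ be an $\alpha$-approximation of $A$ with $\gamma_2(B)=\gamma\ge1$, and let $q$ be a
polynomial attaining $d=d(\alpha,\beta)$. For some $\delta>0$ depending only on $\alpha,\beta$, all
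entries of $A\circ q(B)$ lie in $[1+\delta,\beta-\delta]$. Also
$\gamma_2(q(B))=O_{\alpha,\beta}(\gamma^d)$. Applying Lemma~\ref{lem:dim} to $q(B)$ proves the first
part of Theorem~\ref{general}.

For $\beta=\alpha$ take
\[
q(x)=\frac65x-\frac{2x^3}{5(1+\alpha^2)},\qquad
\theta=\frac{\alpha^2-1}{\alpha^2+1}\ge\frac{\alpha-1}{\alpha}.
\]
This polynomial is odd and increases on $[1,\alpha]$, with $q(1)=1+\theta/5$ and
$q(\alpha)=\alpha-\alpha\theta/5$. So we may use $\delta=\theta/5$. Since
$\gamma_2(q(B))\le(6\gamma+2\gamma^3/\alpha^2)/5$, the first part of Theorem~\ref{main} follows.

This also shows $d(\alpha,\alpha)\le3$. Conversely, for any admissible $q$, the polynomial $q(x)-x$
has signs $+,-,+,-$ at $-\alpha,-1,1,\alpha$, so its degree is at least $3$.
\end{proof}

\subsection{From degree to rank}
Fix $N\ge2$. For $x\in[N]^K$ and $s\in\{-1,1\}^{K\times N}$, write
$s_x=(s_{1,x_1},\dots,s_{K,x_K})$. For $g:\{-1,1\}^K\to\R$ define the matrix $M_g[x,s]=g(s_x)$. A
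monomial of degree $j$ gives a matrix with at most $N^j$ distinct rows, so
\begin{equation}\label{eq:rankM}
\rk(M_g)\le2^KN^{\deg g}.
\end{equation}
If $f$ is Boolean and $1\le fp\le\alpha$ pointwise, then $M_p\otimes Q_T$ is an
$\alpha$-approximation of $M_f\otimes Q_T$. Hence \eqref{eq:standard} gives
\begin{equation}\label{eq:gammaM}
\gamma_2^\alpha(M_f\otimes Q_T)\le3\alpha\sqrt{2^KN^{\deg p}}.
\end{equation}

The next theorem applies even when a polynomial of degree less than $D$ achieves the allowed error.

\begin{theorem}\label{thm:lift}
Let $f:\{-1,1\}^K\to\{-1,1\}$, $1\le D\le K$, $\beta>1$, and $\epsilon=\epsilon_\beta$. Put
$T=2N^D$ and $L=\ln\bigl(2^KT/(1-\epsilon)\bigr)$. If
$\err_{<D}(f)\ge\epsilon-(1-\epsilon)/T$, then
\[
\rk_\beta(M_f\otimes Q_T)\ge\frac{N^D}{62\,(2L)^K}.
\]
\end{theorem}

\begin{proof}
Note that $L>1$. Let $B$ have rank $r$ and satisfy $\|B-M_f\otimes Q_T\|_\infty\le\epsilon$. We may
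assume $r<N^D$. For $a,b\in[T]$ put
\[
B_{ab}[x,s]=Q_T[a,b]\,B[(x,a),(s,b)],
\]
so that $\|B_{ab}-M_f\|_\infty\le\epsilon$. Take $\psi$ as in \eqref{eq:dual}, let
$g=f-\epsilon\sgn\psi$, and define the slack
\[
h_{xab}(s)=\psi(s_x)\bigl(B_{ab}[x,s]-g(s_x)\bigr)
=\psi(s_x)\bigl(B_{ab}[x,s]-f(s_x)\bigr)+\epsilon|\psi(s_x)|.
\]
Since $|\psi|\le2^K$, we have $0\le h_{xab}\le2^{K+1}$.

\medskip\noindent\emph{Step 1: the slack cannot be too small.}
Fix $x$ and consider the $T$-by-$T$ matrix
\[
R[a,b]=\E_s\Bigl[|\psi(s_x)|\,f(s_x)\,B[(x,a),(s,b)]\Bigr].
\]
It arises from $B$ by selecting rows and taking linear combinations of columns, so $\rk(R)\le r$.
Let $c=\E[|\psi|fg]\ge1-\epsilon$. As the slack is nonnegative,
\[
\bigl|R[a,b]-c\,Q_T[a,b]\bigr|\le
\E_s\Bigl[|\psi(s_x)|\,\bigl|B_{ab}[x,s]-g(s_x)\bigr|\Bigr]=\E h_{xab}.
\]
Thus $R+cJ$ differs from $2cI$ by at most $\E h_{xab}$ in position $(a,b)$. On the indices $a$ with
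$\sum_b\E h_{xab}<2(1-\epsilon)$, its principal submatrix is strictly diagonally dominant, hence
nonsingular. So there are at most $r+1\le T/2$ such indices.

By averaging, we can fix one index $a$ and a set $X\subseteq[N]^K$ with $|X|\ge N^K/2$ such that
$h_x=\frac1T\sum_bh_{xab}$ satisfies
\begin{equation}\label{eq:slack}
\mu_x:=\E h_x\ge\frac{2(1-\epsilon)}{T}\qquad\text{for all }x\in X.
\end{equation}

\medskip\noindent\emph{Step 2: slack requires rank.}
Because $a$ is fixed, $\bar B=\frac1T\sum_bB_{ab}$ also arises from $B$ by selecting rows and
combining columns, so $\rk(\bar B)\le r$. Let $\chi(z)=z_1\cdots z_K$. By \eqref{eq:dual}, the
product $\chi\psi$ has degree at most $K-D$. Define
\[
W=M_{\chi\psi}\circ\bar B,\qquad Z[x,y]=\E_s\bigl[W[x,s]\,\chi(s_y)\bigr]\quad(x,y\in X).
\]
By \eqref{eq:rankM},
\begin{equation}\label{eq:Zupper}
\rk(Z)\le\rk(W)\le2^KN^{K-D}\,r.
\end{equation}

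To bound $\rk(Z)$ from below, write
\[
W[x,s]=\chi(s_x)h_x(s)+(\chi\psi g)(s_x).
\]
The hypothesis and \eqref{eq:slack} give
\[
Z[x,x]=\mu_x+\E[\psi g]=\mu_x+\err_{<D}(f)-\epsilon\ge\mu_x/2.
\]
If $y\ne x$, then $\chi(s_y)$ contains a variable outside $s_x$, so it is orthogonal to
$(\chi\psi g)(s_x)$. The off-diagonal entries in row $x$ are therefore Fourier coefficients of
$F_x(s)=\chi(s_x)h_x(s)$ at distinct sets of size $K$.

Set $\rho=1/L$. By \eqref{eq:slack} we have $2^{K+1}/\mu_x\le e^L$, and so
\[
\E|F_x|^{1+\rho}\le\mu_x\,2^{(K+1)\rho}\le e\,\mu_x^{1+\rho}.
\]
Lemma~\ref{lem:bonami} now gives $\sum_{y\ne x}Z[x,y]^2\le e^2L^K\mu_x^2$.

Divide each row of $Z$ by its diagonal entry. The resulting matrix has trace $|X|$, and each of its
rows has squared norm at most $1+4e^2L^K\le31L^K$. The trace is at most the trace norm, so
\eqref{eq:standard} yields
\[
\rk(Z)\ge\frac{|X|^2}{31L^K|X|}\ge\frac{N^K}{62L^K}.
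\]
Comparing with \eqref{eq:Zupper} proves the theorem.
\end{proof}

\begin{corollary}\label{cor:maj}
Let $f$ be the majority of three bits and $A=M_f\otimes Q_{2N^3}$. Then $A$ has $2N^6$ rows,
$\gamma_2^3(A)=O(\sqrt N)$, and $\rk_3(A)=\Omega(N^3/\ln^3N)$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:gammaM} with $p=z_1+z_2+z_3$. The coefficient of $z_1z_2z_3$ in $f$ is $-1/2$, so
$\err_{<3}(f)\ge1/2=\epsilon_3$. Theorem~\ref{thm:lift} applies with $K=D=3$.
\end{proof}

\subsection{Hiding a real number}
For general parameters we need a replacement for majority. It must match $\eta_d(\alpha)$ very
accurately, because Theorem~\ref{thm:lift} tolerates only an exponentially small deficit and
$\alpha$ may be irrational. We first encode numbers with $h$ digits as random words of constant
length over an alphabet of size $O(h)$. Any $d-1$ letters will reveal only a polynomial of degree
less than $d$ in the encoded number.

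\begin{lemma}\label{lem:hide}
For $\alpha>1$ and $d\ge2$ there are integers $b,w\ge2$ with the following property. Let $h\ge1$ and
$t_0,\dots,t_d\in b^{-h}\Z\cap[-\alpha,\alpha]$. Then there are an alphabet $\Sigma$ of size
$(d+1)h+2$, a function $c:\Sigma\to\R$ with $|c|\le\alpha+1$, and distributions
$\nu_0,\dots,\nu_d$ on $\Sigma^w$ such that:
\begin{enumerate}
\item $\sum_{l=1}^wc(y_l)=t_i$ for every $y$ in the support of $\nu_i$.
\item If $g:\Sigma^w\to\R$ depends on at most $d-1$ coordinates, then some polynomial $q$ of degree
less than $d$ satisfies $\E_{\nu_i}g=q(t_i)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the invertibility of Vandermonde matrices, there are reals $\lambda_1,\dots,\lambda_{d-1}$ with
\[
\sum_a\lambda_a\,a=1,\qquad\sum_a\lambda_a\,a^p=0\quad(2\le p\le d-1).
\]
Let $\Lambda=\max_a|\lambda_a|$ and choose an integer $b\ge1+2d^2\Lambda$.

Define $\rho_{i0}=t_i$ and $\rho_{i,j+1}=\lceil b\rho_{ij}\rceil-b\rho_{ij}$ for $0\le j<h$. Then
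$|\rho_{ij}|\le\alpha$ and $\rho_{ij}\in b^{j-h}\Z$. As $\rho_{ih}\in[0,1)$, we get $\rho_{ih}=0$.
The alphabet consists of a letter $(i,j)$ of value $\rho_{ij}$ for each $0\le i\le d$ and
$0\le j<h$, a letter $*$ of value $1$, and a blank of value $0$.

We record counts of nonblank letters using basis vectors $e_{ij}$ and $e_*$, and extend the notion
of value linearly. With the convention $e_{ih}=0$, put
\begin{align*}
R_{ij}&=b\,e_{ij}+e_{i,j+1}-\lceil b\rho_{ij}\rceil e_*\\
&=b(e_{ij}-\rho_{ij}e_*)+(e_{i,j+1}-\rho_{i,j+1}e_*).
\end{align*}
Each $R_{ij}$ is an integer vector of value zero. The second expression telescopes to give
\begin{equation}\label{eq:telescope}
e_{i0}+\sum_{j=0}^{h-1}(-b)^{-j-1}R_{ij}=t_ie_*.
\end{equation}

Define a random vector $\xi_i$ as follows. For $1\le a\le d-1$, $0\le i'\le d$, and $0\le j<h$,
choose $aR_{i'j}$ with probability
\[
\Lambda b^{-j-1}+\mathbf 1[i'=i]\,\lambda_a(-b)^{-j-1}.
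\]
These numbers are nonnegative and sum to at most $2d^2\Lambda/(b-1)\le1$. With the remaining
probability choose $0$. By \eqref{eq:telescope} and the choice of the $\lambda_a$, the quantities
\begin{equation}\label{eq:moments}
e_{i0}+\E\xi_i-t_ie_*\qquad\text{and}\qquad\E\,\xi_i^{\otimes p}\quad(2\le p\le d-1)
\end{equation}
do not depend on $i$.

Let $U$ be the number of fixed points of a uniformly random permutation of $d$ elements. Let
$\kappa=d^2\lceil b\alpha\rceil$, and set
\[
H_i=\kappa e_*+e_{i0}+\xi_i^{(1)}+\dots+\xi_i^{(U)},
\]
where the copies of $\xi_i$ are independent of each other and of $U$. Then $H_i$ is a nonnegative
integer vector of value $\kappa+t_i$. The sum of its entries is at most an integer $w\ge\kappa$ that
depends only on $\alpha$ and $d$. To sample from $\nu_i$, list the letters counted by $H_i$, pad
with blanks to length $w$, and permute uniformly. Let $c$ be the value of a letter minus
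$\kappa/w$. This gives the first property.

Given $H_i$, the probability of seeing prescribed letters in $d-1$ prescribed positions is a fixed
polynomial of degree at most $d-1$ in $H_i$. It remains to show that each moment of $H_i$ of order
less than $d$ equals $q(t_i)$, for a polynomial $q$ of degree less than $d$ that is independent of
$i$.

Conditioned on $U$, such a moment is a polynomial in $U$ of degree less than $d$. The first $d$
factorial moments of $U$ equal $1$, as do those of a Poisson variable of mean $1$. We may therefore
compute the moments with $U$ Poisson, in which case
\[
\E\, e^{\braket\theta{H_i}}=
\exp\Bigl(\braket\theta{\kappa e_*+e_{i0}}+\sum_{p\ge1}\frac{\E\braket\theta{\xi_i}^p}{p!}\Bigr).
\]
By \eqref{eq:moments}, up to terms of degree at least $d$ in $\theta$, the exponent is
$t_i\braket\theta{e_*}$ plus a polynomial independent of $i$. The Taylor coefficients of order less
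than $d$ therefore have the required form.
\end{proof}

\subsection{A total function for which error reduction is optimal}
Lemma~\ref{lem:hide} defines only a promise problem. We make it total by adding a certificate of
the promise. The certificate can be checked in low degree, and it gives a low degree polynomial no
further information about the word.

\begin{theorem}\label{thm:total}
Fix $\alpha>1$ and $d\ge2$. For all sufficiently large $k$ there is a function
$f:\{-1,1\}^K\to\{-1,1\}$, with $K=O(k^2\log^3k)$, such that:
\begin{enumerate}
\item Some polynomial $p$ of degree at most $k^2+2k^{5/3}$ satisfies $1\le fp\le\alpha$.
\item For $D=\lceil dk(k-k^{2/3})\rceil$ we have $\err_{<D}(f)\ge\eta_d(\alpha)-O(2^{-k^4})$.
\end{enumerate}
The implied constants depend only on $\alpha$ and $d$.
\end{theorem}

\begin{proof}
We identify bits with signs, so that characters over $\F_2$ are monomials.

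\medskip\noindent\emph{The points $t_i$.}
By Chebyshev's alternation theorem \cite{Che66}, there are $d+1$ distinct points of $I_\alpha$ on
which the best approximation of $\sgn$ by a polynomial of degree less than $d$ already has error
$\eta_d(\alpha)$. For any distinct $t_0,\dots,t_d\in I_\alpha$, the best error on these points is
\[
\frac{|\sum_i\omega_i\sgn t_i|}{\sum_i|\omega_i|},\qquad\text{where }
\omega_i=\prod_{j\ne i}(t_i-t_j)^{-1}.
\]
This expression is locally Lipschitz. Take $b,w$ from Lemma~\ref{lem:hide} and let $h=k^4$.
Rounding gives points $t_0,\dots,t_d\in I_\alpha\cap b^{-h}\Z$ such that
\begin{equation}\label{eq:nodes}
\max_i|q(t_i)-\sgn t_i|\ge\eta_d(\alpha)-O(2^{-k^4})\qquad\text{whenever }\deg q<d.
\end{equation}
Apply Lemma~\ref{lem:hide} to these points. Identify $\Sigma$ with a subset of $\F_2^\ell$, where
$\ell=O(\log k)$, and extend $c$ by zero. Let $Y\subseteq(\F_2^\ell)^w$ be the union of the supports
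of the $\nu_i$. Let $\Phi$ be the multilinear polynomial over $\F_2$ in $w\ell$ variables whose zero
set in $\F_2^{w\ell}$ is $Y$.

\medskip\noindent\emph{The function.}
Choose $G\in\F_2^{\ell\times2k}$ such that $G^T\sigma$ has Hamming weight between $k-k^{2/3}$ and
$k+k^{2/3}$ for every nonzero $\sigma\in\F_2^\ell$. By Hoeffding's inequality, a random matrix fails
with probability at most $2^{\ell+1}\exp(-k^{1/3})<1$. In particular $G$ has rank $\ell$. Also
choose a field $\F$ of characteristic two with
\[
w\ell dk+1<|\F|\le2(w\ell dk+1),
\]
and let $V=\F\setminus\{0\}$.

A \emph{block} consists of vectors $a_1,\dots,a_w\in\F_2^{2k}$ and tables
$P_1,\dots,P_{w\ell},R:V\to\F$. Writing field elements in a basis over $\F_2$, a block takes
$O(k\log^3k)$ bits. Its \emph{secret} is $y=(Ga_1,\dots,Ga_w)$. The block is \emph{legal} if
\begin{itemize}
\item each $P_j$ is the table of a polynomial of degree at most $dk$ whose value at $0$ is the
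$j$th bit of $y$, and
\item $R$ is the table of a polynomial of degree at most $w\ell dk$ that vanishes at $0$.
\end{itemize}
The legal blocks form a vector space $\mathcal C$ over $\F_2$.

An input to $f$ consists of $k$ blocks $u^1,\dots,u^k$, so $K=O(k^2\log^3k)$. Let
$u=u^1+\dots+u^k$. From now on $a_l,P_j,R,y$ denote the components and the secret of $u$. Put
$S=\sum_lc(y_l)$. The input is \emph{valid} if all $k$ blocks are legal and
\begin{equation}\label{eq:check}
\Phi(P_1(v),\dots,P_{w\ell}(v))=R(v)\qquad\text{for every }v\in V.
\end{equation}
On a valid input, both sides of \eqref{eq:check} are polynomials in $v$ of degree less than $|V|$,
so they also agree at $0$. Hence $\Phi(y)=0$, which means that $y\in Y$ and
$S\in\{t_0,\dots,t_d\}$. Define $f=\sgn S$ on valid inputs and $f=1$ on all others.

\medskip\noindent\emph{The approximating polynomial.}
On every input $|S|\le w(\alpha+1)$. A character of $y_l$ is a monomial with at most $k+k^{2/3}$
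variables in each block. Expanding $c$ in characters therefore gives $\deg S\le k^2+k^{5/3}$.

Validity is the conjunction of two families of tests. There are $k$ legality tests, each reading
$O(k\log^3k)$ bits. There are $O(k\log k)$ equations \eqref{eq:check}, each reading $O(k\log^2k)$
bits. Represent each test exactly by a polynomial, apply Lemma~\ref{lem:and} to each family, and
multiply the two results. For any constant $0<\zeta<1$, this gives a polynomial $\Gamma$ of degree
$O(k^{3/2}\log^3k)$ with $\Gamma=1$ on valid inputs and $|\Gamma|\le\zeta$ on the others. Let
\[
p=\frac{1+\alpha}2+\Gamma\cdot\Bigl(S-\frac{1+\alpha}2\Bigr).
\]
On valid inputs $p=S\in I_\alpha$. On the others $p\in[1,\alpha]$, provided that $\zeta$ is small
enough. This proves the first claim.

\medskip\noindent\emph{The lower bound.}
Define a distribution $\pi_i$ on inputs as follows. Draw $y$ from $\nu_i$. Given $y$, independently
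choose each $a_l$ uniformly subject to $Ga_l=y_l$, and each $P_j$ uniformly among polynomials of
degree at most $dk$ whose value at $0$ is the $j$th bit of $y$. Set
$R=\Phi(P_1,\dots,P_{w\ell})$. This gives a block $u\in\mathcal C$. Finally, choose
$u^1,\dots,u^k\in\mathcal C$ uniformly subject to having sum $u$. The resulting input is always
valid and has $f=\sgn t_i$.

We claim that for every monomial $\chi$ of degree less than $D$, some polynomial $q$ of degree less
than $d$ satisfies $\E_{\pi_i}\chi=q(t_i)$ for all $i$. Write $\chi=\prod_r\chi_r(u^r)$. One factor,
say $\chi_1$, has degree less than $d(k-k^{2/3})$. Since $u^1=u+u^2+\dots+u^k$,
\[
\chi=\chi_1(u)\prod_{r\ge2}(\chi_1\chi_r)(u^r).
\]
The blocks $u^2,\dots,u^k$ are independent, uniform in $\mathcal C$, and independent of $u$. So it
suffices to prove the claim for
\[
\chi_1(u)=\chi'(P_1,\dots,P_{w\ell},R)\prod_{l=1}^w(-1)^{\braket{\tau_l}{a_l}},
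\]
where $\chi'$ is the part that reads the tables and $\tau_l\in\F_2^{2k}$.

Given $y$, these $w+1$ factors are independent. The factor $\chi'$ reads fewer than $dk$ points of
$V$. The values of the $P_j$ at those points are jointly uniform for every $y$, and they determine
the values of $R$ there. Thus $\E[\chi'\mid y]$ is a constant. The conditional expectation of
$(-1)^{\braket{\tau_l}{a_l}}$ is zero unless $\tau_l=G^T\sigma_l$ for some $\sigma_l$, in which case
it is $(-1)^{\braket{\sigma_l}{y_l}}$. Each nonzero $\sigma_l$ uses at least $k-k^{2/3}$ variables
of $\chi_1$, so at most $d-1$ of them are nonzero. Hence $\E[\chi_1(u)\mid y]$ is a function of at
most $d-1$ letters of $y$, and this function is the same for every $i$. Lemma~\ref{lem:hide} now
gives the claim.

By linearity, the claim extends to every polynomial $g$ of degree less than $D$. For the
corresponding $q$ and every $i$,
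\[
|q(t_i)-\sgn t_i|=|\E_{\pi_i}[g-f]|\le\|g-f\|_\infty,
\]
and \eqref{eq:nodes} completes the proof.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}]
By Proposition~\ref{prop:upper}, only the second part of Theorem~\ref{general} remains. Let
$d=d(\alpha,\beta)$.

Suppose first that $d=1$, and let $A$ be a Hadamard matrix of order $n$. Then $\gamma\le\sqrt n$.
Any $\beta$-approximation $B$ satisfies
\[
n^2\le\Tr(A^TB)\le\sqrt n\,\|B\|_{tr}\le\beta n^{3/2}\sqrt{\rk(B)},
\]
so $\rk_\beta(A)\ge n/\beta^2$. The first part of the theorem then forces $\gamma=n^{1/2-o(1)}$,
and all the claims follow.

Now let $d\ge2$. Take $f,p,K,D$ from Theorem~\ref{thm:total}, and set
\[
N=2^k,\qquad T=2N^D=2^{O(k^3)},\qquad A=M_f\otimes Q_T.
\]
By \eqref{eq:eta}, for large $k$,
\[
\err_{<D}(f)\ge\epsilon_\beta-O(2^{-k^4})\ge\epsilon_\beta-\frac{1-\epsilon_\beta}{T}>0.
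\]
In particular $D\le K$, and Theorem~\ref{thm:lift} applies with $L=O(k^3)$. Together with
\eqref{eq:gammaM}, it gives
\begin{align*}
\log_2\rk_\beta(A)&\ge kD-O(k^2\log^4k)\ge dk^3-O(k^{8/3}),\\
\log_2\gamma&\le\tfrac12(K+k\deg p)+O(1)\le\tfrac12k^3+O(k^{8/3}).
\end{align*}
Hence $\rk_\beta(A)\ge\gamma^{2d-o(1)}$. The matrix $A$ has $m=N^KT$ rows and $n=2^{KN}T$ columns,
so $\ln(mn)=2^{O(k)}$. The first part of the theorem then gives
$\log_2\gamma\ge\frac12k^3-O(k^{8/3})$. Thus $\gamma\to\infty$ and $\ln(mn)=\gamma^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
Delete repeated rows, which changes neither $\rk_\alpha$ nor $\gamma_2^\alpha$, and let $m'$ rows
remain. The rows of a rank $r$ approximation have $\ell_\infty$ norm at most $\alpha$ and pairwise
distance at least $2$. Comparing volumes in their span gives $m'\le(\alpha+1)^r$. Put
$\mu=\max\{\gamma_2^\alpha(A)^2,\ln(2m')\}$. By \eqref{eq:LS} and Theorem~\ref{main},
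\[
\Omega_\alpha(\mu)\le\rk_\alpha(A)\le O_\alpha(\mu^4),
\]
and semidefinite programming approximates $\mu$ in polynomial time. The second assertion follows
from Theorem~\ref{main} and the bound $Q^*_\epsilon(A)\ge\log\gamma_2^\alpha(A)-\log\alpha-2$ of
\cite{LS07}.
\end{proof}

\section{Discussion and open problems}
Among matrices with $\ln(mn)=\gamma^{o(1)}$, approximation rank can be as small as $O(\gamma^2)$
and as large as $\gamma^{6-o(1)}$. On this class, the semidefinite program approximates
$\log\rk_\alpha$ with asymptotic ratio exactly $3$, and no better rounding procedure can change
that. It is open whether some other efficiently computable quantity gives a smaller ratio.

We have shown that each exponent in $\gamma^6\ln(2\min\{m,n\})$ is optimal, but we have not shown
that the product is attained for every relation between $\gamma$ and the size of the matrix. In our
hard examples the logarithm is $\gamma^{o(1)}$, while for equality $\gamma$ is bounded. Can the
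approximation rank of an $n$-by-$n$ matrix reach $\gamma^{6-o(1)}\ln n$ when $\ln n$ is a fixed
power of $\gamma$? We also do not know whether the factor $\gamma^{o(1)}$ can be made
polylogarithmic for every $\alpha$, as it can for $\alpha=3$.

\end{document}
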